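\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}{Remark}

\newcommand{\PP}{\mathbb{P}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\calO}{\mathcal{O}}
\newcommand{\calK}{\mathcal{K}}
\newcommand{\calC}{\mathcal{C}}
\newcommand{\Sym}{\operatorname{Sym}}
\newcommand{\Mat}{\operatorname{Mat}}
\newcommand{\Alt}{\operatorname{Alt}}
\newcommand{\im}{\operatorname{im}}
\newcommand{\length}{\operatorname{length}}

\begin{document}

\title{A note on the Ten Point Bound for Veronese Surfaces}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\section{Introduction}

This note gives a short proof of the following result of Eisenbud, Hulek
and Popescu \cite{EHP}.

\begin{theorem}\label{main}
Let $X_1,X_2\subset\PP^5$ be Veronese surfaces. If the scheme
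$W=X_1\cap X_2$ is zero-dimensional, then $\length W\le 10$.
\end{theorem}

The proof in \cite{EHP}, the only earlier one we know of, has two stages.
First the minimal free resolution of the ideal of $X_1$ is restricted to
$X_2$. This shows that $W$ imposes independent conditions on plane quartics,
and leads to the bound $12$ (see also \cite[Proposition 4.6]{EGHP}). It also
shows that for lengths $11$ and $12$ the two surfaces lie on a pencil of
quadrics. Such pencils are then analyzed rank by rank, by intersection theory
on the Grassmannian and on blow-ups of cones.

Section \ref{algebra} contains a lemma on $3\times3$ matrices, and in
Section \ref{count} we deduce the theorem from it by computing one Euler
characteristic. The only other input is the cohomology of line bundles on
$\PP^2$. We keep from \cite{EHP} and \cite{EGHP} the idea of restricting a
complex to $X_2$, where it is exact off a finite set; the use of such nearly
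exact complexes goes back at least to Gruson, Lazarsfeld and Peskine
\cite{GLP}. Our two matrix maps are not new either. Up to a trivial summand
they are dual to the last two maps in the resolution of the ideal of $X_1$
given by Goto and Tachibana \cite{GT} and by J\'ozefiak \cite{Joz}. The new
point is that this dual complex yields the bound $10$ at once, so that the
second stage is not needed. No result of these papers is used in the proof.

The bound is sharp: two general twisted cubics have ten common chords, and
the chords of a twisted cubic form a Veronese surface in the Pl\"ucker
quadric. See \cite[page 297]{GH}, and \cite{EHP} for the history, which begins
with Kummer and Reye. In Section \ref{further}, which is not needed for the
theorem, we show that $W$ imposes independent conditions on plane cubics. We
deduce that every number of simple intersection points from $0$ to $10$
occurs. For nine points this corrects a statement in \cite{EHP}.

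The ground field $k$ is algebraically closed. Its characteristic is arbitrary,
except in Proposition \ref{all}, where $k=\CC$.

\section{A linear algebra step}\label{algebra}

Write $\Mat$, $\Sym$ and $\Alt$ for the spaces of all, of symmetric, and of
alternating $3\times3$ matrices over $k$. Their dimensions are $9$, $6$ and
$3$. We identify $\Alt$ with $\wedge^2k^3$ by setting $a\wedge b=ab^t-ba^t$
for column vectors $a,b$. A symmetric matrix $A$ defines linear maps
\[
\Sym\oplus\, k\xrightarrow{\ \psi_A\ }\Mat\xrightarrow{\ \varphi_A\ }\Alt,
\]
\[
\psi_A(S,\lambda)=SA+\lambda I,\qquad \varphi_A(B)=AB-(AB)^t .
\]
Their composition is zero because $ASA+\lambda A$ is symmetric. For
$A=uu^t$, where $u$ is a column vector over any commutative $k$-algebra,
we have
\begin{equation}\label{rankone}
\varphi_{uu^t}(B)=u\wedge B^tu .
\end{equation}

\begin{lemma}\label{exact}
If $A\in\Sym$ has rank at least $2$, then $\varphi_A$ is surjective and
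$\ker\varphi_A=\im\psi_A$.
\end{lemma}

\begin{proof}
We have $\varphi_A(B)=\sum a_i\wedge b_i$, where the $a_i$ are the columns of
$A$ and the $b_i$ those of $B^t$. Hence
$\im\varphi_A=(\im A)\wedge k^3=\wedge^2k^3$. Thus $\dim\ker\varphi_A=6$, and
it suffices to see that $\dim\ker\psi_A\le1$. Suppose $SA=-\lambda I$. If $A$
is invertible, then $\lambda$ determines $S$. If $A$ has rank $2$, with kernel
spanned by $v$, then $\lambda=0$ and $AS=(SA)^t=0$, so the symmetric matrix
$S$ is a multiple of $vv^t$.
\end{proof}

\section{Veronese surfaces and symmetric matrices}\label{count}

Choose coordinates so that $\PP^5$ is the space of nonzero symmetric
$3\times 3$ matrices up to scalars, and $X_1$ is the image of the embedding
$u\mapsto uu^t$ of $\PP^2$. The points of $X_1$ are then the matrices of
rank one. From now on $\calO(n)$ denotes the line bundle of degree $n$ on the
plane $X_2\cong\PP^2$. The coordinates of $\PP^5$ restrict on $X_2$ to a
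symmetric matrix $A$ of sections of $\calO(2)$.

\begin{proof}[Proof of Theorem \ref{main}]
The maps $\psi_A$ and $\varphi_A$ form a complex of vector bundles
\[
\calO(-2)^6\oplus\calO\xrightarrow{\ \psi\ }\calO^9
\xrightarrow{\ \varphi\ }\calO(2)^3
\]
on $X_2$. Let $\calK$ and $\calC$ be the kernel and the cokernel of $\varphi$.
Away from $W$ the matrix $A$ has rank at least $2$, so there, by Lemma
\ref{exact}, $\varphi$ is surjective and $\psi$ maps onto $\calK$. In
particular $\calC$ has finite length. We make three observations.

\smallskip\noindent
(i) \emph{$\calC$ surjects onto $\calO_W$.}
As $W$ is a finite subscheme of $X_1$, we can trivialize $\calO(2)|_W$ so that
$A|_W=uu^t$, where the entries of $u\in H^0(\calO_W)^3$ generate the unit
ideal. The map
$u\wedge-\colon\wedge^2\calO_W^3\to\wedge^3\calO_W^3=\calO_W$
is then surjective, and by \eqref{rankone} it kills the image of $\varphi$.

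\smallskip\noindent
(ii) \emph{$h^0(\calK)=1$.}
A section of $\calK$ is a constant matrix $B$ with $\varphi_A(B)=0$ along
$X_2$. This condition is linear in $A$ and $X_2$ spans $\PP^5$, so it holds
for every symmetric matrix. By \eqref{rankone} we get $v\wedge B^tv=0$ for
all $v\in k^3$, which means that $B$ is scalar.

\smallskip\noindent
(iii) \emph{$h^2(\calK)=0$.}
The cokernel of $\psi\colon\calO(-2)^6\oplus\calO\to\calK$ has finite support,
so its $H^2$ vanishes. Also $H^2(\calO(-2))=H^2(\calO)=0$. The claim follows
since $H^2$ is right exact on a surface.

\smallskip
Taking Euler characteristics in
$0\to\calK\to\calO^9\to\calO(2)^3\to\calC\to0$ now gives
\[
\length W\le\chi(\calC)=18-9+\chi(\calK)=10-h^1(\calK)\le10.\qedhere
\]
\end{proof}

\section{Further results}\label{further}

The same argument improves the $5$-regularity of the ideal of
$W\subset\PP^2$, proved in \cite{EHP}, to $4$-regularity. It also identifies
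the number $10$ as the dimension of the space of ternary cubics.

\begin{proposition}\label{cubics}
A zero-dimensional intersection $W=X_1\cap X_2$ of Veronese surfaces imposes
independent conditions on cubics in the plane $X_1\cong\PP^2$.
\end{proposition}

\begin{proof}
From $H^1(\calO^9)=0$ and (iii) we obtain $H^1(\im\varphi)=0$. Hence
$H^0(\calO(2)^3)\to H^0(\calC)$ is surjective. By (i), every function on $W$
therefore has the form $q_1u_1+q_2u_2+q_3u_3$ with $q_i\in H^0(\calO(2))$.
Each $q_i$ is a linear combination of the entries of $A$, so on $W$ it is a
quadratic form in $u$. Thus every function on $W$ is a cubic form in $u$.
\end{proof}

As a consequence, ten simple intersection points can be removed one at a time.

\begin{proposition}\label{all}
Let $k=\CC$ and $0\le m\le10$. Then there are two Veronese surfaces in $\PP^5$
whose intersection scheme consists of $m$ reduced points.
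\end{proposition}

\begin{proof}
Let $Q=\{q=0\}\subset\PP^5$ be the Grassmannian of lines in $\PP^3$, and let
$X_1,X_2\subset Q$ be the surfaces of chords of two general twisted cubics.
Both are Veronese surfaces of bidegree $(1,3)$, so their intersection number
on $Q$ is $1+9=10$. By Kleiman's theorem \cite{Kl}, in characteristic zero a
general translate of a smooth subvariety of a homogeneous space is transverse
to any given smooth subvariety. So $X_1$ and $X_2$ meet transversally in $Q$,
at ten points $p_i=[v_i]$.

Near $p_i$ write $X_1=\{q=f_1=f_2=0\}$, where $f_1,f_2$ restrict to local
coordinates on $X_2$. For $g\in\mathrm{GL}_6(\CC)$ near the identity, the
implicit function theorem gives a unique point of $X_2$ near $p_i$ whose
image under $g$ satisfies $f_1=f_2=0$. Represent it by a vector $x_i(g)$,
holomorphic in $g$ and with $x_i(1)=v_i$, and put $h_i(g)=q(gx_i(g))$. Near
$p_i$ the scheme $X_1\cap gX_2$ is one reduced point if $h_i(g)=0$, and is
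empty otherwise. By compactness it has no other points when $g$ is close
enough to the identity.

Let $b$ be the polar form of $q$. Since $q(x_i(g))=0$ identically, the
differential of $h_i$ at the identity is $\xi\mapsto b(v_i,\xi v_i)$, for
$\xi\in\operatorname{End}(\CC^6)$. As $b$ is nondegenerate, every quadratic
form on $\CC^6$ can be written as $v\mapsto b(v,\xi v)$. By Proposition
\ref{cubics} the $p_i$ impose independent conditions on plane cubics, hence on
plane quartics, and hence on quadrics in $\PP^5$. So $dh_1,\dots,dh_{10}$ are
linearly independent at the identity. We may therefore choose $g$ arbitrarily
close to the identity such that exactly $m$ of the $h_i(g)$ vanish.
\end{proof}

\begin{remark}
The last proposition of \cite{EHP}, also quoted in \cite[Section 4]{EGHP},
asserts that nine reduced points cannot occur. Its proof applies Clifford's
theorem to a $g^4_7$ on a smooth plane quartic. A series of degree $7$ on a
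curve of genus $3$ is nonspecial, however, so no contradiction arises. That
proposition plays no part in the proof of Theorem \ref{main} given in
\cite{EHP}.
\end{remark}

\end{document}
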